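\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\ii}{{\rm i}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\bu}{\mathbf u}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Asymptotic behaviors and break-up of degenerate and mixed solitons of arbitrary order for the coupled Hirota system with non-integrable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study degenerate and mixed solitons of the coherently coupled Hirota system when the equations are changed by a polynomial term of size $\delta$, such as loss, birefringence or a detuning of the coherent coupling. Such a term in general destroys integrability. Using the binary Darboux transformation and a Gauss factorization of the spectral data, we follow the solution from the initial collision through its break-up and prove that it resolves in $L^2$ into bell-shaped solitons. If the highest pole order is $N\ge2$, the logarithmic trajectories persist for $t\ll\delta^{-1/N}$ and are deformed on the scale $\delta^{-1/N}$. For $N\ge3$ the deformation is explicit, and depends on the perturbation only through one complex Melnikov integral for each pole of order $N$. For $N=2$ it is the unique solution of a forced Toda system. The exponent $1/N$ is attained for every $N$. For a detuned coherent coupling we obtain a formula for the distance between the two branches, including its dependence on the higher-order parameter $\varepsilon$.
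\end{abstract}

\section{Introduction}

Simple eigenvalues of the Zakharov--Shabat problem describe bell-shaped solitons that move with constant velocities~\cite{ZS}. An eigenvalue of multiplicity $n$ describes a degenerate soliton, a group of $n$ equal pulses whose distances grow logarithmically in time~\cite{Olm,Sch}. The forces within the group tend to zero as the pulses separate. A small defect of the medium can therefore decide its fate.

Two coherently coupled optical modes with third-order effects are modeled by the coupled Hirota system
\begin{equation}\label{sys}
\ii\mathbf Q_t+\mathbf Q_{xx}+2\mathbf Q\mathbf Q^\dagger\mathbf Q+\ii\varepsilon(\mathbf Q_{xxx}+6\mathbf Q\mathbf Q^\dagger\mathbf Q_x)=0,\qquad
\mathbf Q=\begin{pmatrix}q_1&q_2\\-q_2&q_1\end{pmatrix}.
\end{equation}
Du, Qin and Liu~\cite{DQL} derived the asymptotic expressions of three types of second-order degenerate solitons of System~\eqref{sys}, and of their collisions with a bell-shaped soliton. They also observed numerically that these solutions become less robust as $|\varepsilon|$ grows.

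A constant unitary matrix diagonalizes $\mathbf Q$. Hence the two \emph{channels} $u_\pm=q_1\pm\ii q_2$ separately solve the scalar Hirota equation
\[
u_t=\mathcal H(u):=\ii(u_{xx}+2|u|^2u)-\varepsilon(u_{xxx}+6|u|^2u_x);
\]
see~\cite{PS} for $\varepsilon=0$. For exact solutions of the scalar equations, the asymptotics of all orders are due to Schiebold~\cite{Sch} ($\varepsilon=0$) and Zhang and Ling~\cite{ZL}; see also~\cite{CF}. Koch and Tataru~\cite{KT} proved that the multisoliton manifold, multiple eigenvalues included, is stable under the integrable flows. Asymptotic stability of vector solitons with simple eigenvalues is studied in~\cite{HLS}. All these results concern integrable equations. For perturbed equations there are formal theories of soliton interaction~\cite{KS,BMA}, and long soliton trains are modeled by the complex Toda chain~\cite{GKUE}. Special two-solitons with logarithmic distance have been constructed from $t=+\infty$ in~\cite{Ng,MN}. These works do not determine what becomes of a given degenerate soliton in a non-integrable medium.

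The aim of this paper is to answer that question, up to and including the break-up time. For $\bu=(u_+,u_-)$ we consider
\begin{equation}\label{pert}
\partial_tu_\pm=\mathcal H(u_\pm)+\delta R_\pm(\bu),\qquad \bu(0)=\bu^0(0)+\delta\mathbf f,\qquad 0<\delta\ll1 .
\end{equation}
Here $\bu^0$ is a degenerate or mixed soliton of any order, $\mathbf f$ is a Schwartz function, and $R$ is any polynomial in $\bu,\bar\bu$ with $R(e^{\ii\phi}\bu)=e^{\ii\phi}R(\bu)$. For example, let the coefficients $4$ and $-2$ of $|q_2|^2q_1$ and $\bar q_1q_2^2$ in System~\eqref{sys} become $4-2\delta$ and $-2+2\delta$, and likewise in the second equation. Then
\begin{equation}\label{detune}
R_\pm=\ii(|u_\mp|^2-|u_\pm|^2)u_\pm ,
\end{equation}
and the channels no longer decouple. Our main result, the Theorem of Section~5, gives the position and phase of every branch of the solution of System~\eqref{pert} on the time scale $\delta^{-1/N}$. To our knowledge it is the first rigorous result of this kind. For $\delta=0$ its formulas reduce to the known asymptotics of~\cite{DQL,Sch,ZL}.

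Section~2 sets up the spectral data and the binary Darboux transformation (DT). Section~3 derives asymptotic expressions that remain valid away from exact solitons. Section~4 estimates the response of each branch to the perturbation. Section~5 states and proves the break-up law. Section~6 treats lifetimes and examples, and Section~7 concludes.

Throughout, $\|\cdot\|$ is the $L^2$ norm and $d$ is the real differential with respect to the potential in $L^2$. Constants $c,C>0$ may depend on $\bu^0,\varepsilon,R,\mathbf f$, but not on $\delta,x,t$.

\section{Spectral data and the binary DT}

\noindent{\em {\bf A}. Jost solutions and solitons}\medskip

For $\im\lambda>0$, let $e^{-\ii\lambda x}m^-$ and $e^{\ii\lambda x}m^+$ solve
\[
\Psi_x=\begin{pmatrix}-\ii\lambda&u\\-\bar u&\ii\lambda\end{pmatrix}\Psi,\qquad m^-(-\infty)=(1,0)^T,\quad m^+(+\infty)=(0,1)^T .
\]
Put $m=(m^-,m^+)$ and $a(\lambda)=\det m$. We have
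\[
m_1^-=1+\int_{-\infty}^xu\,m_2^-\,dy,\qquad m_2^-=-\int_{-\infty}^xe^{2\ii\lambda(x-y)}\bar u\,m_1^-\,dy ,
\]
and similarly for $m^+$. The $k$th term of the Neumann series is at most $(\|u\|^2/2\im\lambda)^k/k!$, and a bound of this form persists when $u,\bar u$ are treated as independent. So, for $\im\lambda\ge c$ and on bounded sets of $L^2$, $m$ and $a$ are smooth in $u$, with derivatives bounded uniformly in $x$. Moreover,
\begin{gather}
|m_1^--1|+|m_2^+-1|\le C\|u\|^2,\qquad |m_2^-|+|m_1^+|\le Ce^{-c|\cdot|}*|u|,\label{jost}\\
da[f]=\int(f\,m_2^-m_2^++\bar f\,m_1^-m_1^+)\,dx .\label{da}
\end{gather}
Let $\omega=2\lambda^2+4\varepsilon\lambda^3$ and $\eta=\lambda x+\omega t$. Under the Hirota flow, $a$ is conserved and $e^{\mp\ii\eta}m^\mp$ solve both equations of the Lax pair~\cite{FT,KT}.

By a \emph{mixed soliton} $\bu^0$ we mean a Schwartz solution of System~\eqref{sys} such that in each channel
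\[
a=B:=\prod_jB_j,\qquad B_j=\Big(\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\Big)^{n_j},\qquad \lambda_j=\alpha_j+\ii\beta_j,\quad\beta_j>0 .
\]
The $\lambda_j$ of one channel are distinct, and a channel may be empty. We call each index $j$ a \emph{cluster}, and set
\[
v_j=-\frac{\im\omega(\lambda_j)}{\beta_j},\qquad \chi_j=1+6\varepsilon\alpha_j+2\ii\varepsilon\beta_j\ne0,\qquad \nu_j=-8\beta_j\chi_j,\qquad N=\max_jn_j .
\]
We assume that $N\ge2$, and that $v_j=v_l$ only if $\lambda_j=\lambda_l$. Cases I, II and III of~\cite{DQL} have one eigenvalue, with orders $(2,2)$, $(2,1)$ and $(2,0)$ in the two channels. The mixed solitons of~\cite{DQL} have a further simple eigenvalue.

\medskip\noindent{\em {\bf B}. Data of a nearby potential}\medskip

Fix a channel and disjoint closed disks $\mathbb D_j$ in the upper half-plane, centered at $\lambda_j$. Let $\mathcal N$ be the set of $u$ with $\|u\|<\|u^0\|+1$ and $|a-B|<\kappa$ on these disks, where $\kappa$ is small. For $u\in\mathcal N$, the zeros of $a$ in $\mathbb D_j$ are the roots of
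\[
P_j=z^{n}-\pi_{j,1}z^{n-1}-\dots-\pi_{j,n},\qquad z=\lambda-\lambda_j,\quad n=n_j .
\]
Let $Z(\pi)$ be the companion matrix with superdiagonal $1$ and last row $(\pi_n,\dots,\pi_1)$, and put $A_j=\lambda_j+Z(\pi_j)$. Since $P_j$ divides $a$ and $m^\pm$ never vanish, there is a unique polynomial $g_j$ of degree less than $n$ with
\begin{equation}\label{norming}
m^-+g_jm^+\equiv0\pmod{P_j}.
\end{equation}
We identify $g_j$ with the invertible matrix $g_j(A_j)$. Then $\partial_xg_j=2\ii A_jg_j$, and $\partial_tg_j=2\ii\omega(A_j)g_j$ under the Hirota flow. For $\bu^0$ we have $\pi_j=0$ and $g_j=b_j(A_j)e^{2\ii\eta(A_j)}$, where $b_j$ is a polynomial with $b_j(\lambda_j)\neq0$.

Let $\cL_j(x)$ be the graph of $g_j$. We measure the distance between subspaces by the norm of the difference of their orthogonal projectors.

\begin{lemma}\label{L1}
On $\mathcal N$, the maps $u\mapsto\pi_j$ and $u\mapsto\cL_j(x)$ are smooth. Their first two derivatives are bounded uniformly in $u$ and $x$.
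\end{lemma}

\begin{proof}
The $\pi_{j,r}$ are polynomials in the integrals of $z^ka'/a$ over $\partial\mathbb D_j$. By~\eqref{norming}, the columns of
\[
\mathcal M=\begin{pmatrix}m_1^+(A_j)&m_2^+(A_j)\\-m_1^-(A_j)&-m_2^-(A_j)\end{pmatrix}
\]
lie in $\cL_j$, and $\mathcal M$ has bounded derivatives by the Cauchy formula. It suffices to bound the $n$th singular value of $\mathcal M$ from below.

If this failed for arbitrarily small $\kappa$, Montel's theorem would give a holomorphic matrix $m$ with $\det m=B$ for which $m(\lambda_j+Z(0))$ has rank less than $n$. But the Smith form of $m$ at $\lambda_j$ is $\diag(z^r,z^{n-r})$ for some $r$, so this rank is $(n-r)+r=n$.
\end{proof}

\noindent{\em {\bf C}. The binary DT}\medskip

Put $A=\bigoplus A_j$ and $\cL=\bigoplus\cL_j$, with $j$ running over the channel. Let $\mathbf e$ be the row vector whose blocks are $(1,0,\dots,0)$, and define
\[
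G=\int_0^\infty e^{-\ii A^\dagger s}\mathbf e^\dagger\mathbf e\,e^{\ii As}\,ds>0,\qquad\text{so that}\quad GA-A^\dagger G=\ii\,\mathbf e^\dagger\mathbf e .
\]
For a subspace of half dimension, spanned by the columns of $\binom{\Xi_1}{\Xi_2}$, set
\[
\Phi_A=2\,\mathbf e\,\Xi_1\Omega^{-1}\Xi_2^\dagger\mathbf e^\dagger,\qquad \Omega=\Xi_1^\dagger G\Xi_1+\Xi_2^\dagger G\Xi_2 .
\]
This is the usual matrix form of the multi-pole formula (cf.~\cite{ADM}). It is independent of the basis, and it is smooth on the compact Grassmannian. We write $\Phi$ for $\Phi_A$ at $\pi=0$.

The function $\Phi_A$ vanishes on \emph{split} subspaces $V_1\oplus V_2$. Let $\rho(\cL)$ be the distance from $\cL$ to the set of split subspaces. A block diagonal matrix $E=E_1\oplus E_2$ preserves this set. Hence the derivatives of $\Phi_A(E\cL)$ in $A$ and $E$ vanish on it, and for $E$ near $I$,
\begin{equation}\label{lip}
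|\Phi_A(E\cL)-\Phi(\cL)|\le C(|\pi|+|E-I|)\,\rho(\cL).
\end{equation}
The next lemma is a form of the soliton removal argument of~\cite{KT}.

\begin{lemma}\label{L2}
The function $\cW(u)=\|u\|^2-4\sum_j\im(n_j\lambda_j+\pi_{j,1})$ is nonnegative on $\mathcal N$. If $u\in\mathcal N$ is Schwartz and $\cW$ is small, then
\[
\|u-\Phi(\cL)\|\le C\big(\sqrt{\cW}+|\pi|\big)\big(1+\|\rho(\cL)\|\big).
\]
\end{lemma}

\begin{proof}
By density we may take $u$ Schwartz. We recall the elementary DT~\cite{FT,KT}. Let $a(\mu)=0$, let $\Pi(x)$ be the rank-one orthogonal projector that annihilates $m^+(x,\mu)$, and put $T_\mu=I-\frac{\mu-\bar\mu}{\lambda-\bar\mu}\Pi$. Then $T_\mu^{-1}m$ is the Jost matrix of $u-4\im\mu\,\Pi_{12}$, whose squared norm is $\|u\|^2-4\im\mu$.

Removing all roots of $P=\prod P_j$ in this way gives $m=Tm_w$. Here $m_w$ is the Jost matrix of a potential $w$ with $\|w\|^2=\cW$, and $T=I+T_1/\lambda+\cdots$ is unitary for real $\lambda$. Also $u=w+2\ii(T_1)_{12}$.

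Near the roots put $\psi=m_w(1,g)^T$. Then $\psi\ne0$, and $T\psi\equiv0\pmod P$ by~\eqref{norming}. Let $\Xi_i=\psi_i(A)$, and let $\Upsilon$ have rows $\mathbf e\,\Xi_1$ and $\mathbf e\,\Xi_2$. The identity $\Omega A-A^\dagger\Omega=\ii\Upsilon^\dagger\Upsilon$ shows that
\[
\hat T=I-\ii\Upsilon\Omega^{-1}(\lambda-A^\dagger)^{-1}\Upsilon^\dagger
\]
has determinant $\det(\lambda-A)/\det(\lambda-A^\dagger)=\det T$ and inverse $I+\ii\Upsilon(\lambda-A)^{-1}\Omega^{-1}\Upsilon^\dagger$. Since $T\psi\equiv0\pmod P$, the matrix $T\hat T^{-1}$ is analytic in the upper half-plane. It is rational, unitary on the real line and has determinant $1$. By reflection it has no poles at all, so $T=\hat T$.

Therefore $u=w+\Phi_A(m_w(A)\cL)$. By~\eqref{jost}, the off-diagonal blocks of $m_w(A)$ have $L^2_x$ norm $O(\|w\|)$, and its diagonal blocks are $I+O(\|w\|^2)$. Now apply~\eqref{lip}.
\end{proof}

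We now return to System~\eqref{pert}. The derivative nonlinearity is a transport term with real velocity. So the standard energy method, with weights, gives a unique Schwartz solution as long as the $H^2$ norm stays bounded. The mass and the conserved energies of orders two and four of the Hirota flow control this norm, and under~\eqref{pert} they change at the rate $O(\delta)$ on bounded sets of $H^2$. Thus the solution exists and is bounded in $H^2$ for $t\le c/\delta$. On each fixed time interval, the $L^2$ energy estimate gives $\|\bu-\bu^0\|=O(\delta)$.

The trace formula gives $\cW(u^0)=0$. Since $\cW\ge0$ has bounded second derivatives, $|d\cW|\le C\sqrt{\cW}$ where $\cW$ and $a-B$ are small. The Hirota flow conserves $a$, $\pi$ and $\cW$. Consequently $u_\pm$ stay in $\mathcal N$, and
\begin{equation}\label{apriori}
|\pi|+\sqrt{\cW}\le C\delta(1+t),\qquad 0\le t\le c/\delta .
\end{equation}

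\section{Asymptotic behaviors of the degenerate and mixed solitons}

Fix a cluster and omit its index when possible. Put $y=x-vt$ and $\sigma=\nu t$, with $t$ large. Then
\begin{equation}\label{taylor}
2\ii\eta(\lambda_j+z)=2\ii\eta(\lambda_j)+(2\ii y+\sigma)z+2\ii t(\omega_2z^2+\omega_3z^3),
\end{equation}
where $\omega_2=2+12\varepsilon\lambda_j$ and $\omega_3=4\varepsilon$. Define
\[
\varrho=b_j(\lambda_j)e^{2\ii\eta(\lambda_j)},\qquad D=\diag(1,\sigma,\dots,\sigma^{n-1}),\qquad \zeta_r=\sigma^r\pi_r .
\]
Note that $|\varrho|=|b_j(\lambda_j)|e^{-2\beta y}$ and that $Z:=Z(\zeta)=\sigma D(A-\lambda_j)D^{-1}$. There is an invertible $K$, independent of $x$ and commuting with $Z$, such that
\begin{equation}\label{state}
g=\varrho\,D^{-1}e^{2\ii yZ/\sigma}KD .
\end{equation}
We call $(Z,K)$ the \emph{state} of the cluster. By~\eqref{taylor}, the state of $\bu^0$ is $\mathbf s_0+O(1/t)$, where $\mathbf s_0=(Z(0),e^{Z(0)})$.

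Let $J$ be the matrix that reverses the order of the basis $e_1,\dots,e_n$. A state is \emph{regular} if all leading principal minors of $KJ$ are nonzero. For $Z=Z(0,\dots,0,s)$ and $K=e^Z$, these minors are
\begin{equation}\label{theta}
\theta_k(s)=\det\big(E_{n+1-r-l}(s)\big)_{r,l=1}^k,\qquad E_p(s)=\sum_{i\ge0}\frac{s^i}{(ni+p)!},
\end{equation}
with $\theta_0=1$ and $1/p!=0$ for $p<0$. At $s=0$, removing the factor $1/(n-r)!$ from row $r$ leaves a Vandermonde determinant. Hence
\[
\frac{\theta_k(0)}{\theta_{k-1}(0)}=(-1)^{k-1}\frac{(k-1)!}{(n-k)!},
\]
and $\mathbf s_0$ is regular.

Let the state lie in a compact set of regular states, and let $|y|\le C\ln t$. Since $JDJ=\sigma^{n-1}D^{-1}$, the Gauss factorization of $e^{2\ii yZ/\sigma}KJ$ gives
\begin{equation}\label{gauss}
gJ=\sL\,\Gamma\,\sU,\qquad \sL,\sU=I+O(1/t),\qquad \Gamma=\diag(\gamma_k),\quad\gamma_k=\gamma_k^0e^{X_k}.
\end{equation}
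Here $\sL$ and $\sU$ are unit lower and upper triangular, $\re X_k$ is bounded, and
\[
\gamma_k^0=(-1)^{k-1}\frac{(k-1)!}{(n-k)!}\,\varrho\,\sigma^{n+1-2k}.
\]

As in the factorization method for the Toda lattice~\cite{Sym}, consider
\[
\cJ=\sL^{-1}A\sL=\Gamma\sU(JAJ)\sU^{-1}\Gamma^{-1}.
\]
The two expressions show that $\cJ$ is tridiagonal, with superdiagonal $1$ and subdiagonal $\gamma_{k+1}/\gamma_k$. Write its diagonal as $\lambda_j+p_k$, and put $s_k=p_1+\dots+p_k$. From $A\sL=\sL\cJ$ we get
\begin{equation}\label{jacobi}
s_k=\sL_{k+1,k}\ \ (k<n),\qquad s_n=\pi_1,\qquad \sigma^2\frac{\gamma_{k+1}}{\gamma_k}=-k(n-k)e^{X_{k+1}-X_k}.
\end{equation}

Unless stated otherwise, $X_k$ and $p_k$ are evaluated at $y=0$. The quantities $(e^{X_k},\sigma p_k)$ depend only on the state, and they are holomorphic coordinates on the regular states. Indeed, $\cJ$ determines $A$ through its characteristic polynomial, and then $\sL$ through $A\sL=\sL\cJ$. Finally $ge_n=\gamma_1\sL e_1$ determines $g$, because $e_n$ is cyclic for $A$. By~\eqref{state}, passing from $y=0$ to $|y|\le C\ln t$ changes these coordinates by a map that is $O(\ln t/t)$-close to the identity in $C^1$.

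We call $\bu$ \emph{admissible} at time $t$ if it is Schwartz and bounded in $H^2$, both channels lie in $\mathcal N$ with $\sqrt{\cW}\le C/t$, and all states lie in a fixed compact set of regular states. Define
\begin{gather}
\cS_j(h)=\frac{4\beta_j\bar h}{1+|h|^2}=2\beta_je^{-\ii\arg h}\sech\ln|h|,\nonumber\\
h_{jk}=\gamma^0_{jk}\,(2\ii\beta_j)^{n_j+1-2k}\prod_{l\ne j}B_l(\lambda_j)^{\sgn(v_l-v_j)},\label{hjk}
\end{gather}
where $l$ runs over the channel of $j$.

\begin{lemma}\label{L3}
If $\bu$ is admissible and $t$ is large, then in each channel
\[
\Big\|u-\sum_j\sum_{k=1}^{n_j}\cS_j(h_{jk}e^{X_{jk}})\Big\|\le C\,\frac{\ln t}{t}.
\]
\end{lemma}

\begin{proof}
Let $I_{jk}$ be the interval $|2\beta_jy_j-(n_j+1-2k)\ln t|\le\ln t$. For fixed $j$ these intervals tile $|2\beta_jy_j|\le n_j\ln t$. By~\eqref{state},
\[
|g_j^{\pm1}|\le Ct^{n_j-1}e^{\mp2\beta_jy_j+C|y_j|/t}.
\]
So $\rho(\cL)$ has $L^2$ norm $O(1/t)$ outside all the intervals. On $I_{jk}$, every other block $\cL_l$ is exponentially close to $\mathbb C^{n_l}\oplus0$ if $v_l<v_j$, and to $0\oplus\mathbb C^{n_l}$ if $v_l>v_j$.

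On $I_{jk}$ put $\hat\gamma_r=\gamma_r^0e^{X_r}$, with $X_r$ taken at $y=0$. By~\eqref{gauss}, $\cL_j$ is the image of the graph of $\diag(\hat\gamma_r)J$ under a block diagonal matrix $I+O(\ln t/t)$. The functions $1/\hat\gamma_r$ for $r<k$, and $\hat\gamma_r$ for $r>k$, have norm $O(1/t)$ in $L^2(I_{jk})$. Hence $\|\rho(\cL)\|\le C$. By Lemma~\ref{L2} and~\eqref{lip}, up to an error $O(\ln t/t)$ we may replace $u$ by $\Phi(\cL)$, and $\cL_j$ by the span of
\begin{equation}\label{model}
(e_r,0)\ \ (r\le n-k),\qquad (0,e_r)\ \ (r<k),\qquad (e_{n+1-k},\hat\gamma_ke_k).
\end{equation}

It remains to evaluate $\Phi$ on this subspace. Identify a vector $\xi$ with the function $\mathbf e\,e^{\ii As}\xi$ on $s>0$, at $\pi=0$. Then $G$ is the $L^2$ inner product, $\mathbf e\xi$ is the value at $s=0$, and $e_r$ becomes $(\ii s)^{r-1}e^{\ii\lambda_js}/(r-1)!$.

Let $V$ be spanned by $e_1,\dots,e_r$ and some complete other blocks, and let $B_V$ be the Blaschke product with the corresponding zeros. The component of $e_{r+1}$ orthogonal to $V$ has the Fourier transform
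\[
\frac{d_V}{\ii(\mu-\lambda_j)B_V(\mu)},\qquad d_V=\lim_{\mu\to\lambda_j}\frac{B_V(\mu)}{(\mu-\lambda_j)^r}.
\]
Indeed, this function has the required poles and leading coefficient at $\lambda_j$, and it vanishes to the required orders at the conjugate points. So the component has value $d_V$ at $s=0$ and squared norm $|d_V|^2/2\beta_j$.

In a $G$-orthogonal basis only the last vector of~\eqref{model} contributes to $\Phi$. The result is $\cS_j(\hat\gamma_kd_{V_2}/d_{V_1})$, where $V_1\oplus V_2$ is the span of the remaining vectors and blocks. This equals $\cS_j(h_{jk}e^{X_{jk}})$, whose $L^2$ norm outside $I_{jk}$ is $O(1/t)$.
\end{proof}

\section{Response of the soliton branches to the perturbation}

The bound~\eqref{apriori} alone would control the state only for $t\ll\delta^{-1/(N+1)}$. The following lemma shows that the coefficients $\pi_r$ become less sensitive as the branches separate.

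\begin{lemma}\label{L4}
If $\bu$ is admissible and $t$ is large, then
\[
|dX_k|\le C\ln t,\qquad |dp_k|\le C,\qquad |d\pi_r|\le Ct^{1-r}.
\]
\end{lemma}

\begin{proof}
Let $x_k$ be the center of $I_{jk}$. There $|\gamma_k|\asymp1$ and $|\gamma_{k+1}|\ll1$. The fixed matrix $\sU J\oplus\sL^{-1}$, which is bounded together with its inverse, maps $\cL_j(x_k)$ to the graph of $\Gamma$. It maps the variation of $\cL_j(x_k)$ to the tangent vector
\[
V=\sL^{-1}d\sL\,\Gamma+d\Gamma+\Gamma\,d\sU\,\sU^{-1}.
\]
The length of this vector on the Grassmannian is comparable to
\[
\max_{r,l}|V_{rl}|\,(1+|\gamma_r|^2)^{-1/2}(1+|\gamma_l|^2)^{-1/2},
\]
and it is bounded by Lemma~\ref{L1}. Triangularity gives $V_{kk}=d\gamma_k$ and $V_{k+1,k}=\gamma_k\,d\sL_{k+1,k}$. With~\eqref{jacobi}, we obtain $|dX_k|+|ds_k|\le C$ at $x=x_k$.

Let $\Lambda=\sum_k(|dX_k|+|\sigma\,ds_k|)$ at $y=0$. Moving from $x_k$ to $y=0$ gives
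\[
|dX_k|\le C+C\Lambda\frac{\ln t}t,\qquad |\sigma\,ds_k|\le Ct+C\Lambda\frac{\ln t}t .
\]
Hence $\Lambda\le Ct$, which yields the first two bounds. The third follows because $\zeta_r$ is a holomorphic function of the state.
\end{proof}

For $N=2$ we also need the leading term of $dp_k$. For a single soliton $\cS_j(h)$ with $h={\rm const}\cdot e^{2\ii\lambda_jx}$, formula~\eqref{da} gives the classical eigenvalue drift~\cite{Kaup}
\begin{equation}\label{drift}
d\lambda[f]=2\ii\beta_j\int\frac{fh+\bar f\,\bar h|h|^2}{(1+|h|^2)^2}\,dx .
\end{equation}
If the other channel has a cluster $l$ with the same eigenvalue and order as $j$, we call the branch $(l,k)$ the \emph{partner} of $(j,k)$. Otherwise the partner is zero. Any two different branches that are not partners are at distance at least $c\ln t$.

Let $F_{jk}(X)$ be the value of~\eqref{drift} for $h=h_{jk}e^{X_{jk}}$, where $f$ is the component of $R$ in the channel of $j$, evaluated on this branch and its partner. The ratio $h_{lk}/h_{jk}$ is a constant independent of $k$. By translation and phase invariance, $F_{jk}$ is therefore a smooth function of $X_{lk}-X_{jk}$ alone, the same for all $k$ and $t$. Without a partner it is constant.

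\begin{lemma}\label{L5}
If $N=2$, $\bu$ is admissible and $t$ is large, then $dp_{jk}[R(\bu)]=F_{jk}(X)+O(t^{-c})$.
\end{lemma}

\begin{proof}
For any potential $w$ and any point $x_0$,
\[
a(w)=a(w1_{x<x_0})\,a(w1_{x>x_0})-(m_2^-m_1^+)(x_0).
\]
Cut the line midway between neighboring branches of the channel, into intervals $I_i$. By Lemma~\ref{L3} and~\eqref{jost}, both $m_2^-$ and $m_1^+$ are $O(t^{-c})$ at the cuts, for $u$ and for each truncation of $u$. So their product and its differential are $O(t^{-c})$. Hence
\[
a(u)=\prod_ia(u1_{I_i})+O(t^{-c})
\]
on the disks, and the same relation holds for the differentials.

The function $u1_{I_i}$ is $O(t^{-c})$-close to one soliton $\cS_i$, and $d^2a$ is bounded. The kernel of $da(\cS_i)$ decays exponentially away from that soliton. Within a distance $c\ln t$ of it, $R(\bu)$ differs by $O(t^{-c})$ in $L^2$ from its value on the branch and its partner. The differential of the sum of the zeros in $\mathbb D_j$ is $-\frac1{2\pi\ii}\oint da/a$. We conclude that
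\begin{equation}\label{sumF}
d\pi_{j,1}[R]=\sum_kF_{jk}+O(t^{-c}).
\end{equation}
This proves the lemma for $n_j=1$.

For $n_j=2$, apply the same argument to $u1_{y<0}$, whose function $a$ is $m_1^-|_{y=0}$. It has a single zero $\mu$ in $\mathbb D_j$, and $d\mu[R]=F_{j2}+O(t^{-c})$. The $2\times2$ factorization~\eqref{gauss} gives
\begin{equation}\label{two}
g=\gamma_1(z-p_2),\qquad \pi_2=\gamma_2/\gamma_1-p_1p_2 .
\end{equation}
Divide the first component of~\eqref{norming} by $P_j$ and use the Cauchy formula at $z=p_2$. Since $P_j=-\gamma_2/\gamma_1$ there,
\[
m_1^-(\lambda_j+p_2)=-\frac{\gamma_2}{2\pi\ii}\oint_{\partial\mathbb D_j}\frac{m_1^-/\gamma_1+(z-p_2)m_1^+}{P_j\,(z-p_2)}\,d\lambda .
\]
At $y=0$ we have $|\gamma_2|\asymp|\gamma_1|^{-1}\asymp1/t$. By Lemma~\ref{L4}, the right side and its differential are $O(\ln t/t)$. Now $m_1^-/(\lambda-\mu)$ and its reciprocal are bounded on $\mathbb D_j$ and have bounded differentials. Hence $dp_2=d\mu+O(\ln t/t)$. Finally, $p_1=\pi_1-p_2$ and~\eqref{sumF} give the statement for $p_1$.
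\end{proof}

\section{Break-up of the degenerate and mixed solitons}

Let $n_j=N$. By~\eqref{da}, the differential of $\pi_{j,N}$ at $\bu^0(t)$ is
\[
\ell_j(t)[f]=-\frac{N!}{B^{(N)}(\lambda_j)}\int(f\,m_2^-m_2^++\bar f\,m_1^-m_1^+)\big|_{\lambda=\lambda_j}\,dx ,
\]
where all quantities belong to the channel of $j$. Define the \emph{Melnikov integral}
\begin{equation}\label{mel}
M_j=\ell_j(0)[\mathbf f]+\int_0^\infty\ell_j(t)\big[R(\bu^0(t))\big]\,dt .
\end{equation}
It involves only the unperturbed soliton. In the slow time $\tau=\delta^{1/N}t$, we define limiting shifts $X^*_{jk}(\tau)$ with $X^*(0)=0$ as follows.

\medskip\noindent{\bf Case A: $N\ge3$.} If $n_j<N$, then $X^*_{jk}=0$. If $n_j=N$, then with $\theta_k$ from~\eqref{theta},
\begin{equation}\label{caseA}
e^{X^*_{jk}(\tau)}=\frac{\theta_k(s)\,\theta_{k-1}(0)}{\theta_{k-1}(s)\,\theta_k(0)},\qquad s=M_j(\nu_j\tau)^N .
\end{equation}

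\noindent{\bf Case B: $N=2$.} If $n_j=1$, then $X_{j1}^{*\prime\prime}=\nu_jF_{j1}(X^*)$. If $n_j=2$, put $Y_j=X^*_{j1}-X^*_{j2}$; then
\begin{equation}\label{caseB}
X_{j1}^{*\prime\prime}=\frac{1-e^{-Y_j}}{\tau^2}+\nu_jF_{j1}(X^*),\qquad
X_{j2}^{*\prime\prime}=-\frac{1-e^{-Y_j}}{\tau^2}+\nu_jF_{j2}(X^*).
\end{equation}
The conditions at $\tau=0$ are $X^*=O(\tau^2)$ and $Y_j/\tau^2\to M_j\nu_j^2/3$.

\medskip
These conditions determine a unique solution. The equation for $Y_j$ is $Y_j''-2Y_j/\tau^2=H_j$, where
\[
H_j=2(1-e^{-Y_j}-Y_j)/\tau^2+\nu_j(F_{j1}-F_{j2})=O(\tau^2).
\]
With the conditions at $\tau=0$ it is equivalent to
\[
Y_j=\frac{M_j\nu_j^2}3\tau^2+\frac13\int_0^\tau\Big(\frac{\tau^2}s-\frac{s^2}\tau\Big)H_j(s)\,ds .
\]
The equations for $\sum_kX^*_{jk}$ are simply integrated twice from $0$. On a short interval the resulting system is a contraction in the norm $\sup|X^*|/\tau^2$.

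In both cases let $[0,\tau_*)$ be the maximal interval on which $X^*$ is finite. In Case A, $\tau_*=\infty$ unless $\arg(M_j\nu_j^N)$ lies in a certain countable set for some $j$.

\begin{theorem}
The integrals~\eqref{mel} converge. For each $\tau_1<\tau_*$ there are $t_0$ and $C$ such that, as $\delta\to0$, the solution of System~\eqref{pert} satisfies in each channel
\begin{equation}\label{main}
\Big\|u(t)-\sum_j\sum_{k=1}^{n_j}\cS_j\Big(h_{jk}\,e^{X^*_{jk}(\delta^{1/N}t)}\Big)\Big\|\le C\,\frac{\ln t}{t}+o(1),
\end{equation}
uniformly for $t_0\le t\le\tau_1\delta^{-1/N}$. Moreover, for $\mathbf q=(q_1,q_2)$ and uniformly for $0\le t\le\tau_1\delta^{-1/N}$,
\begin{equation}\label{dist}
\|\mathbf q(t)-\mathbf q^0(t)\|=\mathcal D(\delta^{1/N}t)+o(1),\qquad
\mathcal D^2=\sum_{j,k}4\beta_j\Big(1-\frac{\re X^*_{jk}}{\sinh\re X^*_{jk}}\cos\im X^*_{jk}\Big),
\end{equation}
where the last sum runs over both channels.
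\end{theorem}

\begin{proof}
By~\eqref{apriori}, $\sqrt{\cW}\le C/t$ in the time range considered. So $\bu$ is admissible as long as its states stay in a compact regular set. The time derivative of any spectral quantity is its derivative along the Hirota flow plus $\delta$ times its differential applied to $R(\bu)$.

\emph{Step 1: the stage after the collision.} Near $\mathbf s_0$ we use the holomorphic coordinates $(\zeta,\xi)$ given by
\[
K=e^Z\exp\sum_{r=0}^{n-1}\xi_rZ^r .
\]
Let $e(t)$ be the sum of $|\zeta|+|\xi|$ over all clusters. Fix $e_0$ so small that $e\le e_0$ defines a compact regular set. By~\eqref{taylor}, along the Hirota flow
\[
\sum_r\Big(\dot\xi_r+\frac rt\xi_r\Big)Z^r=2\ii\big(\omega_2Z^2/\sigma^2+\omega_3Z^3/\sigma^3\big).
\]
When $Z^2$ and $Z^3$ are expanded in $I,\dots,Z^{n-1}$, the coefficient of $I$ is $O(|\zeta|)$. Lemma~\ref{L4} gives $d\xi=O(t)$. Thus, as long as $e\le e_0$ and $\delta t^N\le1$,
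\[
\dot\pi_r=O(\delta t^{1-r}),\qquad \dot\xi_0=O(|\zeta|t^{-2}+\delta t),\qquad \dot\xi_r+\frac rt\xi_r=O(t^{-2}+\delta t)\quad(r\ge1).
\]
At a large fixed time $t_0$ we have $\bu=\bu^0+O(\delta)$. So $\pi$ and $\xi_0$ are $O(\delta)$ there, and $|\xi|\le C/t_0$. Integration gives
\begin{equation}\label{early}
\begin{gathered}
|\zeta_1|\le C\delta t^2,\qquad|\zeta_2|\le C\delta t^2\ln t,\qquad|\zeta_r|\le C\delta t^r\quad(r\ge3),\\
|\xi|\le C_0\frac{\ln t}t+C\delta(t^2+t^{N-1}\ln t),
\end{gathered}
\end{equation}
where $C_0$ does not depend on $t_0$.

For $N=2$ the logarithm in $\zeta_2$ must be removed. By~\eqref{two}, $\sigma p_1=1+O(e)$ and $\sigma p_2=-1+O(e)$. Lemma~\ref{L4} then gives
\[
d\pi_2=\sigma^{-1}(dp_1-dp_2)+O(e/t+t^{-2}\ln t).
\]
The leading forces on the two branches cancel, because $F_{j1}-F_{j2}=O(e)$. So Lemma~\ref{L5} yields
\begin{equation}\label{cancel}
|d\pi_2[R]|\le C\big(t^{-1-c}+e/t\big).
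\end{equation}
Insert~\eqref{early} for $\zeta_1$ and $\xi$, and let $\varpi=\sum_j|\pi_{j,2}|$. Then
\[
|\dot\pi_{j,2}|\le C\delta(t^{-1-c}+\delta t+t\varpi),
\]
and Gronwall's inequality gives $\varpi\le C\delta$. For every $N\ge2$ we therefore have
\begin{equation}\label{boot}
e(t)\le C_0\frac{\ln t}t+C\delta t^N ,
\end{equation}
again with $C_0$ independent of $t_0$. Choose first $t_0$ large and then $\tau_0$ small, so that the right side is below $e_0/2$ on $[t_0,\tau_0\delta^{-1/N}]$. By continuity, all these estimates hold on that whole interval.

\emph{Step 2: the Melnikov integral.} For $\bu^0$ we have $e=O(1/t)$. So the integrand of~\eqref{mel} is $O(t^{1-N})$ for $N\ge3$, by Lemma~\ref{L4}, and $O(t^{-1-c})$ for $N=2$, by~\eqref{cancel}. This proves convergence. For the perturbed solution,
\[
\frac{\pi_{j,N}(t)}\delta=\ell_j(0)[\mathbf f]+O(\delta)+\int_0^td\pi_{j,N}[R(\bu(s))]\,ds .
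\]
For fixed $s$, the integrand tends to that of~\eqref{mel}. For $s\ge t_0$ it is bounded by $Cs^{1-N}$ if $N\ge3$, and by $C(s^{-1-c}+\delta s)$ if $N=2$. Hence, for fixed $\tau\in(0,\tau_0]$,
\begin{equation}\label{zetaN}
\zeta_{j,N}=M_j(\nu_j\tau)^N+o(1)\quad(N\ge3),\qquad
\zeta_{j,2}=M_j(\nu_j\tau)^2+O(\tau^4)+o(1)\quad(N=2).
\end{equation}

\emph{Step 3: the slow time.} If $\dot g=\phi(A)g$ with $A$ fixed, differentiating~\eqref{gauss} gives
\[
\sL^{-1}\dot\sL+\dot\Gamma\Gamma^{-1}+\Gamma\dot\sU\sU^{-1}\Gamma^{-1}=\phi(\cJ).
\]
So $\dot\gamma_k/\gamma_k=\phi(\cJ)_{kk}$, and $\dot s_k=\phi(\cJ)_{k+1,k}$ for $k<n$. For the Hirota flow along $y=0$, we have $\phi=\dot\varrho/\varrho+\nu z+2\ii(\omega_2z^2+\omega_3z^3)$. The last two terms contribute $O(t^{-2})$ to the diagonal and $O(t^{-3})$ to the subdiagonal.

Let a prime denote $d/d\tau$. On any compact regular set, \eqref{jacobi} and Lemma~\ref{L4} give
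\begin{equation}\label{slow}
\begin{aligned}
\tau X_k'&=\sigma p_k-(n+1-2k)+O(t^{-1}+\delta t\ln t),\\
\tau(\sigma p_k)'&=\sigma p_k-k(n-k)e^{X_{k+1}-X_k}+(k-1)(n-k+1)e^{X_k-X_{k-1}}\\
&\qquad+\nu\tau^2\delta^{1-2/N}dp_k[R]+O(t^{-1}).
\end{aligned}
\end{equation}
The error terms tend to zero uniformly on compact subsets of $\tau>0$. The term with $dp_k[R]$ tends to zero if $N\ge3$. If $N=2$, it equals $\nu\tau^2F_{jk}+o(1)$ by Lemma~\ref{L5}. By the Arzel\`a--Ascoli theorem, every sequence $\delta\to0$ has a subsequence along which the states converge locally uniformly on $(0,\tau_0]$ to a solution of the limiting system. We now identify this solution.

For $N\ge3$, \eqref{early} and~\eqref{zetaN} show that in the limit $\xi=0$ and only $\zeta_{j,N}=M_j(\nu_j\tau)^N$ survives. Thus $K=e^Z$, which is~\eqref{caseA}. These states come from the flow $\dot g=\nu zg$, so they solve the limiting system on all of $(0,\tau_*)$.

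For $N=2$, eliminating $\sigma p_k$ gives the equations of Case B. By~\eqref{boot}, the limit satisfies $X=O(\tau^2)$ and $\tau X'=O(\tau^2)$. By~\eqref{two},
\[
\zeta_2=-e^{-Y}+(1+\tau X_1')(1-\tau X_2')=(\tau Y)'+O(\tau^4).
\]
Together with~\eqref{zetaN}, this gives $Y=M_j\nu_j^2\tau^2/3+O(\tau^4)$. So the limit is $X^*$.

Since the limit is unique, the whole family converges. On $[\tau_0,\tau_1]$ the limiting states form a compact regular set. Gronwall's inequality for~\eqref{slow}, applied in a compact regular neighborhood of this set, shows that the states stay in that neighborhood and converge uniformly.

\emph{Step 4: conclusion.} Fix a small $\tau_2>0$. For $\tau\le\tau_2$, \eqref{boot} gives $|X-X^*|\le C(\ln t/t+\tau_2^N)$. On $[\tau_2,\tau_1]$, $X\to X^*$ uniformly. As $\tau_2$ is arbitrary, Lemma~\ref{L3} proves~\eqref{main}.

For~\eqref{dist}, use $\|\mathbf q\|^2=\frac12\|\bu\|^2$ and
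\[
\|\cS_j(he^X)-\cS_j(h)\|^2=8\beta_j\Big(1-\frac{\re X}{\sinh\re X}\cos\im X\Big).
\]
For $t\ge t_1$, apply~\eqref{main} to $\bu$ and Lemma~\ref{L3} to $\bu^0$. The overlaps between different branches of a channel tend to zero as $t_1\to\infty$. For $t\le t_1$, both $\|\mathbf q-\mathbf q^0\|$ and $\mathcal D$ tend to zero with $\delta$. Let $\delta\to0$ and then $t_1\to\infty$.
\end{proof}

\section{Coherent coupling and robustness analysis}

{\bf A. The lifetime.} In both cases $X^*=\mathbf c\,\tau^N+o(\tau^N)$ for a constant vector $\mathbf c$. If some $M_j\neq0$, then $\mathbf c\ne0$. For $N=2$ this follows from the condition on $Y_j$, and for $N\ge3$ from
\[
\frac{\theta_1(s)}{\theta_1(0)}=1+\frac{(N-1)!}{(2N-1)!}\,s+\cdots .
\]
Let $t_\Delta$ be the first time at which $\|\mathbf q-\mathbf q^0\|$ reaches a small fixed level $\Delta$. By~\eqref{dist}, for small $\delta$,
\[
c\,(\Delta/\delta)^{1/N}\le t_\Delta\le C\,(\Delta/\delta)^{1/N}.
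\]
The lower bound always holds, and the upper bound holds when some $M_j\ne0$. In that case the branches of one cluster receive different shifts, so the change cannot be undone by a translation or a phase rotation.

The functional $\ell_j(0)$ is nonzero, so $M_j\neq0$ for generic $\mathbf f$. Parts B and C show that a perturbation of the equation alone also gives $M_j\ne0$.

\medskip\noindent{\bf B. Nonlinear absorption, $N\ge3$.} Take $\mathbf f=0$, $u^0_-=0$, and one cluster of order $N$ with $b_j\equiv1$. In the proof of Lemma~\ref{L2} we then have $w=0$, $m=T$, and $u^0_+=4\beta\sum_{i=1}^N(\Pi_i)_{12}$. Hence $|u_+^0|\le2N\beta$, with equality exactly when all the $\Pi_i$ project onto one vector $(1,e^{\ii\phi})^T$. By~\eqref{norming}, this means $g\equiv e^{\ii\phi}\pmod{z^N}$. For $N\ge2$, \eqref{taylor} shows that this happens exactly at $(x,t)=(0,0)$.

At that point $m(\lambda_j)=\frac12\big(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\big)$. So the function
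\[
\Theta=u_+^0m_2^-m_2^++\bar u_+^0m_1^-m_1^+,\qquad\lambda=\lambda_j,
\]
equals $-N\beta$ there. For $R_\pm=-|u_\pm|^{2p}u_\pm$, the number $M$ is a fixed nonzero multiple of $\iint|u^0_+|^{2p}\,\Theta\,dx\,dt$. The function $\Theta$ is continuous, and for $N\ge3$ it is integrable over $t>0$ by Lemma~\ref{L4}. Also $\sup_x|u_+^0|\to2\beta$ as $t\to\infty$, by Lemma~\ref{L3} and the $H^2$ bound. As $p\to\infty$ the integral therefore concentrates at the origin, and $M\ne0$ for all large $p$.

\medskip\noindent{\bf C. Detuned coherent coupling, $N=2$.} Take $\mathbf f=0$, the perturbation~\eqref{detune}, and a soliton from Cases I--III of~\cite{DQL}. Then
\[
R_\pm=-\ii\,\frac{\partial V}{\partial\bar u_\pm},\qquad V=\frac12\int(|u_+|^2-|u_-|^2)^2dx .
\]
Let $\varphi$ be a real polynomial with $\varphi'(\lambda)=\omega(\lambda)+v\lambda-\omega(\lambda_j)-v\lambda_j$. Then $\varphi'(\lambda_j)=0$ and $\varphi''(\lambda_j)=4\ii\beta\chi$.

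By the trace formulas~\cite{FT,KT}, a linear combination $\mathcal E$ of the Hamiltonian, momentum and mass equals $8\sum\im\varphi(\mu)$, summed over the eigenvalues $\mu$, plus a term quadratic in the reflection coefficient. At $\bu^0$ this gives
\[
d\mathcal E=32\beta\re\Big(\chi\sum_jd\pi_{j,2}\Big).
\]
The Hamiltonian flow of $\mathcal E$ is the Hirota flow composed with a translation and a phase rotation, and these two leave $V$ unchanged. Antisymmetry of the Poisson bracket gives $d\mathcal E[R]=-\frac d{dt}V(\bu^0(t))$. Integrating in time, we find
\begin{equation}\label{energy}
32\beta\,\re\Big(\chi\sum_jM_j\Big)=V(\bu^0(0))-\lim_{t\to\infty}V(\bu^0(t)).
\end{equation}

In Case III with $b_j\equiv1$, the initial peak is $4\beta$ and the mass is $8\beta$. After the carrier $e^{-2\ii\alpha x}$ is removed, the trace formula gives $\int(|u_x|^2-|u|^4)\,dx=-\frac{32}3\beta^3$. The inequality $\|u\|_\infty^2\le\|u\|\,\|u_x\|$ gives $\|u_x\|^2\ge32\beta^3$. So $\int|u|^4dx\ge\frac{128}3\beta^3$ at $t=0$, while its limit as $t\to\infty$ is $\frac{64}3\beta^3$. By~\eqref{energy},
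\[
\re(\chi M)\ge\beta^2/3\qquad\text{for every }\varepsilon .
\]

In this case $F_{jk}=0$, because the integrand of~\eqref{drift} is odd. So~\eqref{caseB} is solved by $X_1^*=-X_2^*=\ln(\sinh\sqrt s/\sqrt s)$ with $s=M\nu^2\tau^2$. By~\eqref{hjk}, the distance between the two asymptotic branches is
\begin{equation}\label{sep}
\frac1\beta\ln\left|16\beta^2\chi t\,\frac{\sinh\sqrt s}{\sqrt s}\right|,\qquad s=64\beta^2\chi^2M\,\delta t^2,\qquad |s|\ge\frac{64}3\beta^4|\chi|\,\delta t^2 .
\end{equation}
On the zero-velocity family of~\cite{DQL}, $|\chi|^2=1+16\beta^2\varepsilon^2$, and~\eqref{sep} at $\delta=0$ is their distance formula. For $\delta>0$, the parameter $s$ reaches size one no later than a time of order $(\delta|\chi|)^{-1/2}$. Unless $s$ is real and negative, the logarithmic separation turns into a linear one as $|s|$ grows.

In Case I the two channels exert forces on each other. Evaluating~\eqref{drift}, we obtain the forces in~\eqref{caseB}:
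\begin{gather*}
F_{\pm,k}=\pm2\beta^3\mathcal I'(r_k),\qquad \mathcal I(r)=\frac{4(r\cosh r-\sinh r)}{\sinh^3r},\\
r_k=\ln\left|\frac{b_-(\lambda_j)}{b_+(\lambda_j)}\right|+\re(X^*_{-,k}-X^*_{+,k}).
\end{gather*}

\noindent{\bf D. Perturbed initial data.} The simulations of~\cite{DQL} correspond to $R=0$. Then $M_j=\ell_j(0)[\mathbf f]$ does not depend on $\varepsilon$ when the initial data are fixed. The break-up of a second-order soliton is governed by $s=64\beta^2\chi^2M\delta t^2$, so its time scale is proportional to $\delta^{-1/2}|\chi|^{-1}$. This agrees with the loss of robustness observed there.

The dependence on $|\varepsilon|$ is not always monotone, however. For a fixed eigenvalue, $|\chi|$ attains its minimum $\beta/\sqrt{9\alpha^2+\beta^2}$ at $\varepsilon=-3\alpha/(18\alpha^2+2\beta^2)$. For $\alpha\ne0$, a higher-order term of the right sign thus lengthens this time scale.

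\section{Conclusions and discussions}

We have extended the asymptotic analysis of degenerate and mixed solitons from exact solutions of System~\eqref{sys} to solutions of the perturbed System~\eqref{pert}, for all pole orders. The main findings are the following.
\begin{itemize}
\item The logarithmic trajectories survive every perturbation in this class for $t\ll\delta^{-1/N}$, and the exponent is sharp for each $N\ge2$.
\item For $N\ge3$ the break-up is decided near the initial collision. It follows the universal law~\eqref{caseA}, in which the perturbation enters only through the numbers $M_j$.
\item For $N=2$ the collision and the later forces act on the same time scale, and they combine in~\eqref{caseB}. For a detuned coherent coupling, \eqref{sep} replaces the logarithmic distance formula.
\end{itemize}

The limit $\delta\to0$ is taken for fixed $\varepsilon$ and fixed soliton data. The Theorem does not cover perturbations that contain derivatives, different eigenvalues with equal velocities, a second collision at a finite $\tau_*$, or times much longer than $\delta^{-1/N}$. When all $M_j$ vanish and $N\ge3$, it shows only that the lifetime is longer than any fixed multiple of $\delta^{-1/N}$.

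\end{document}
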